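\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\FS}{\mathfrak{F}_{\mathfrak{S}}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf Invariant factor states and stable representations of the infinite symmetric inverse semigroup. The general case.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_\infty$ be the semigroup of partial bijections of $\N$ that fix all but finitely many points. Its invertible elements form the infinite symmetric group $\Sy_\infty$. Dudko and Nessonov described the $\Sy_\infty$-invariant states on $R_\infty$ that generate semifinite factors. We drop the semifiniteness assumption and identify the factor in every case. The invariant factor states correspond to Thoma parameters $(\alpha,\beta)$ together with a probability measure $\mu$ on $\{0,\alpha_1,\alpha_2,\ldots\}$. If $\mu$ has two or more positive atoms, the factor has type ${\rm III}$ and its Connes invariant is generated by their ratios. We then weaken the invariance assumption too, and classify up to quasi-equivalence all factor representations having a normal state that is invariant under the stabilizer in $\Sy_\infty$ of finitely many points. Finally, we prove a Vershik--Kerov limit theorem for the invariant states, in terms of pairs of interlacing Young diagrams.
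\end{abstract}

\tableofcontents

\section{Introduction}
The factor representations of an infinite discrete group are usually too numerous to be listed. One therefore looks for invariance conditions which single out a class that is rich and can still be described completely.

The model example is Thoma's theorem \cite{Thoma} on the group $\Sy_\infty$ of finitary permutations of $\N$. It labels the indecomposable characters by two nonincreasing sequences $\alpha,\beta$ of nonnegative numbers with total sum at most one. Vershik and Kerov \cite{VK} recognized these numbers as the growth rates of the rows and columns of Young diagrams. In the approach of Olshanski \cite{Ol} and Okounkov \cite{Ok} they come from the spectrum of the weak limits $\Ok_k$ of the transpositions $(k\;N)$. Vershik and Nessonov \cite{VNe} later enlarged the class of finite type representations to that of stable representations, and classified the latter for $\Sy_\infty$.

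The infinite symmetric inverse semigroup $R_\infty$ is generated by $\Sy_\infty$ and the idempotents $\epsilon_k$, where $\epsilon_k$ is the identity map of $\N\setminus\{k\}$. Its characters were found by Vershik and Nikitin \cite{VNi} and by Nessonov \cite{N20}, and its semifinite traces by Nikitin and Safonkin \cite{NS}. Dudko and Nessonov \cite{DN25} studied the states that are invariant only under conjugation by $\Sy_\infty$. Their main theorem concerns such states $f$ that generate a \emph{semifinite} factor. It says that on quasi-cycles of length $k$ the value of $f$ is $t\alpha_i^k$, for a single index $i$ and some $t\in[0,1]$. They also classified the factor representations of $R_\infty$ that are tame on $\Sy_\infty$.

In this paper we remove the semifiniteness hypothesis and then relax the invariance.
\begin{itemize}
\item Theorems \ref{th:states} and \ref{th:types} list all invariant factor states and determine their factors up to isomorphism. The value on a quasi-cycle is $\int x^k\,d\mu$, where $\mu$ is any probability measure on $\{0,\alpha_1,\alpha_2,\ldots\}$. Every type ${\rm III}_\kappa$ with $0<\kappa\leq1$ occurs, and type ${\rm III}_0$ does not.
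\item Theorem \ref{th:stable} classifies all factor representations with a normal state invariant under the stabilizer of finitely many points. It contains both classifications of \cite{DN25}, as well as that of \cite{VNe}.
\item Theorem \ref{th:VK} gives a necessary and sufficient condition for the convergence of extreme invariant states on the finite semigroups $R_n$, and a formula for the limit.
\end{itemize}

The closest earlier results are the following. The states of Theorem \ref{th:states} are constructed in \cite[Section 6]{DN25}. That section also gives a semifiniteness criterion for them and computes the modular group when the cyclic vector is separating, but it does not determine the subtype. The algebra $\C[R_\infty]$ is a quotient of the group algebra of $\mathbb{Z}_2\wr\Sy_\infty$, so the completeness of the list could also be extracted from the description of invariant states on wreath products in \cite{DN09}. We give a short direct proof. Nessonov \cite{N24} classified the representations of $\mathbb{Z}_2\wr\Sy_\infty$, and hence of $R_\infty$, that are stable under \emph{all} inner automorphisms. Their asymptotic states are characters, so only point masses $\mu$ appear there. To our knowledge Theorem \ref{th:types}(iii), Theorem \ref{th:stable} in its present generality, and Theorem \ref{th:VK} are new.

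Several ideas in the proofs are borrowed. The relation \eqref{eq:compress} and the tensor model come from \cite{DN25}, and the link between the operators $\Ok_k$ and modular theory from \cite{DN05,DN09}. Reading off the type from the spectrum of an invariant state goes back to St{\o}rmer \cite{St}. Asymptotic characters, central depth, and the special role of the condition $\sum\alpha_i+\sum\beta_i=1$ for induced representations are due to \cite{VNe}.

Section \ref{sec:prelim} contains the definitions, and Section \ref{sec:main} the statements of the results. In Section \ref{sec:properties} we show that every invariant factor state is on our list. In Section \ref{sec:realizations} we construct the states and compute the types. Stable representations are classified in Section \ref{sec:stable}, and the limit theorem is proved in Section \ref{sec:approx}. Section \ref{sec:notations} is an index of notation.

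\section{Preliminaries}\label{sec:prelim}
\subsection{Basic notions}
The elements of $R_\infty$ are the bijections between subsets of $\N$ that fix all but finitely many points of $\N$. The product is composition, $e$ is the unit, and $r^\star$ is the inverse partial bijection of $r$. The \emph{support} $\supp r$ is the complement of the set of fixed points of $r$. The elements supported in $\{1,\ldots,n\}$ form the subsemigroup $R_n$, and those supported in $\{n+1,n+2,\ldots\}$ form $R_{n\infty}$. Their groups of invertible elements are $\Sy_n$ and $\Sy_{n\infty}$. We put $\Sy_{jn}=\Sy_n\cap\Sy_{j\infty}$. By shifting indices we identify $R_{n\infty}$ with $R_\infty$ and $\Sy_{jn}$ with $\Sy_{n-j}$.

For a finite set $\A$ let $\epsilon_\A=\prod_{k\in\A}\epsilon_k$. Every element of $R_\infty$ has the form $s\epsilon_\A$ with $s\in\Sy_\infty$. Here $\A$ is unique, and $s$ is unique up to right multiplication by a permutation of $\A$. Hence a representation of $R_\infty$ (always unital and $*$-preserving) is the same thing as a unitary representation of $\Sy_\infty$ together with commuting projections that satisfy
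\begin{equation}\label{eq:relations}
s\epsilon_ks^{-1}=\epsilon_{s(k)},\qquad (k\;l)\,\epsilon_k\epsilon_l=\epsilon_k\epsilon_l .
\end{equation}

Let $c_k=(1\;2\,\ldots\,k)$ and $q_k=c_k\epsilon_k$, so that $c_1=e$ and $q_1=\epsilon_1$. Conjugation always means conjugation by permutations. The conjugates of $q_k$ are the \emph{quasi-cycles} of length $k$. Each element of $R_\infty$ is a unique product of nontrivial cycles and quasi-cycles with disjoint supports, and their lengths determine its conjugacy class \cite{Munn}. In particular $r^\star$ is conjugate to $r$, and conjugate elements of $R_{n\infty}$ are conjugate under $\Sy_{n\infty}$.

A \emph{state} is a function $f$ on $R_\infty$ with $f(e)=1$ and with all matrices $[f(r_j^\star r_i)]$ positive semidefinite. Its GNS representation is $(\pi_f,H_f,\xi_f)$. A state is
\begin{itemize}
\item \emph{invariant} if $f(srs^{-1})=f(r)$ for all $s\in\Sy_\infty$, $r\in R_\infty$;
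\item \emph{multiplicative} if $f(r_1r_2)=f(r_1)f(r_2)$ whenever the supports of $r_1,r_2$ are disjoint;
\item \emph{indecomposable} if $\pi_f(R_\infty)''$ is a factor.
\end{itemize}
As in \cite{DN25}, $\FS$ is the set of indecomposable invariant states.

When a representation $\pi$ is fixed, we put $M=\pi(R_\infty)''$ and often write $r$ for $\pi(r)$. The vector functional $x\mapsto(x\eta,\eta)$ on $M$ is denoted by $\omega_\eta$. Two representations are \emph{quasi-equivalent} if $\pi_1(r)\mapsto\pi_2(r)$ extends to an isomorphism of their von Neumann algebras. A factor representation is quasi-equivalent to the GNS representation of each of its normal states. For general facts on von Neumann algebras we refer to \cite{Tak}.

\subsection{Stable representations and asymptotic states}
For $n\geq0$ put
\[
M_*(n)=\{\psi\in M_*:\ \psi(sx)=\psi(xs)\ \text{ for all } x\in M,\ s\in\Sy_{n\infty}\}.
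\]
\begin{Def}
A representation $\pi$ is \emph{$\Sy_\infty$-stable} if $\bigcup_nM_*(n)$ is norm dense in $M_*$.
\end{Def}
This property depends only on the quasi-equivalence class. For representations of $\Sy_\infty$ it is the stability of \cite{VNe}. From now on ``stable'' means $\Sy_\infty$-stable.

\begin{Lm}\label{lm:stable}
If $\pi$ has a cyclic vector $\eta$ with $\omega_\eta\in M_*(n)$, then $\pi$ is stable. A factor representation is stable if and only if $M_*(n)\neq0$ for some $n$.
\end{Lm}
\begin{proof}
For $r_1,r_2\in R_m$ and $m\geq n$ the functional $x\mapsto(xr_1\eta,r_2\eta)$ lies in $M_*(m)$. These functionals span a dense subspace of $M_*$, which gives the first claim. If $M_*(n)\neq0$, then $M_*(n)$ contains a state, by uniqueness of the Jordan decomposition. Apply the first claim to the GNS representation of this state. The converse is obvious.
\end{proof}

Let $\pi$ be stable. For $r\in R_\infty$ choose conjugates $r_N\in R_{N\infty}$ of $r$. If $\psi\in M_*(n)$ and $N\geq n$, then $\psi(r_N)$ depends neither on $N$ nor on the choice of $r_N$. Hence the weak limit $C(r)=\lim_N\pi(r_N)$ exists. It lies in the center of $M$, and
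\begin{equation}\label{eq:C}
\psi(r)=\psi(C(r))\qquad(\psi\in M_*(n),\ r\in R_{n\infty}).
\end{equation}
If $M$ is a factor, then $C(r)=f_\pi(r)I$. We call $f_\pi$ the \emph{asymptotic state} of $\pi$. It is an invariant of quasi-equivalence. Applying \eqref{eq:C} to $\psi(x\,\cdot\,)$ we get
\begin{equation}\label{eq:factorization}
\psi(xr)=\psi(x)f_\pi(r)\qquad(\psi\in M_*(n),\ x\in M\cap\pi(\Sy_{n\infty})',\ r\in R_{n\infty}).
\end{equation}
Take a state $\psi\in M_*(n)$. It agrees with $f_\pi$ on $R_{n\infty}\cong R_\infty$, so $f_\pi$ is an invariant state. Moreover $f_\pi$ is multiplicative. Indeed, two elements with disjoint supports can be conjugated simultaneously into $R_m\cap R_{n\infty}$ and $R_{m\infty}$ for a large $m$, and then \eqref{eq:factorization} applies with $m$ in place of $n$.

The next statement is known \cite{DN09,DN25}. We include the proof for completeness.
\begin{Prop}\label{prop:mult}
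An invariant state $f$ is indecomposable if and only if it is multiplicative. In that case $f$ is the asymptotic state of $\pi_f$, and $M_*(0)=\C\varphi$, where $\varphi=\omega_{\xi_f}$.
\end{Prop}
\begin{proof}
The representation $\pi_f$ is stable by Lemma \ref{lm:stable}. If $M$ is a factor, then \eqref{eq:C} shows that $f$ is the asymptotic state, so $f$ is multiplicative. Conversely, let $f$ be multiplicative. For $g,h\in R_\infty$ we have
\[
(C(r)g\xi_f,h\xi_f)=\lim_Nf(h^\star g\,r_N)=f(h^\star g)f(r),
\]
so $C(r)=f(r)I$. By \eqref{eq:C}, every $\psi\in M_*(0)$ equals $\psi(I)\varphi$. For a central projection $z$ this gives $\varphi(z\,\cdot\,)=\varphi(z)\varphi$, whence $\varphi(z)\in\{0,1\}$. Since $\xi_f$ is cyclic, $z$ is $0$ or $I$.
\end{proof}
In particular, $f_\pi\in\FS$ for every stable factor representation $\pi$.

\section{The main results}\label{sec:main}
\subsection{The indecomposable invariant states}
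\emph{Thoma parameters} are sequences $\alpha_1\geq\alpha_2\geq\ldots\geq0$ and $\beta_1\geq\beta_2\geq\ldots\geq0$ with $\gamma:=1-\sum\alpha_i-\sum\beta_i\geq0$. Thoma's theorem \cite{Thoma} says that they are in bijection with the multiplicative characters $\chi_{\alpha\beta}$ of $\Sy_\infty$, where
\[
\chi_{\alpha\beta}(c_k)=\sum_i\alpha_i^k+(-1)^{k-1}\sum_i\beta_i^k\qquad(k\geq2).
\]
Let $\Theta$ be the set of triples $\theta=(\alpha,\beta,\mu)$, where $(\alpha,\beta)$ are Thoma parameters and $\mu$ is a probability measure on the set $\{0,\alpha_1,\alpha_2,\ldots\}$. Denote by $f_\theta$ the multiplicative, conjugation invariant function on $R_\infty$ with $f_\theta(e)=1$ and
\begin{equation}\label{eq:ftheta}
f_\theta(c_k)=\chi_{\alpha\beta}(c_k),\qquad f_\theta(q_k)=\int x^k\,d\mu(x)\qquad(k\geq1).
\end{equation}

\begin{Th}\label{th:states}
The map $\theta\mapsto f_\theta$ is a bijection from $\Theta$ onto $\FS$. The set $\FS$ is compact under pointwise convergence, and every invariant state is the barycenter of a unique probability measure on $\FS$.
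\end{Th}

\subsection{The types of the factors}
Let $(\pi_\theta,H_\theta,\xi_\theta)$ be the GNS representation of $f_\theta$, and let $M_\theta=\pi_\theta(R_\infty)''$. Denote by $\Lambda$ the set of positive atoms of $\mu$, and by $\Gamma$ the multiplicative group generated by the ratios $a/b$ with $a,b\in\Lambda$.

\begin{Th}\label{th:types}
Let $\theta\in\Theta$.
\begin{itemize}
\item[\rm(i)] Let $\mu$ be a point mass. Then $M_\theta=\C$ if $\alpha_1=1$ or $\beta_1=1$, and $M_\theta$ has type ${\rm II}_1$ otherwise.
\item[\rm(ii)] Let $\mu=t\delta_a+(1-t)\delta_0$ with $a>0$ and $0<t<1$. Then $M_\theta$ has type ${\rm I}_\infty$ if $a=1$, and type ${\rm II}_\infty$ otherwise.
\item[\rm(iii)] Let $\#\Lambda\geq2$. Then $M_\theta$ has type ${\rm III}_\kappa$ if $\Gamma=\kappa^{\mathbb Z}$ with $0<\kappa<1$, and type ${\rm III}_1$ if $\Gamma$ is not cyclic.
\end{itemize}
\end{Th}
Cases (i) and (ii) are those of \cite{DN25}. For examples of (iii), let $\mu$ charge every nonzero $\alpha_i$. Then $\alpha=(\frac1{1+\kappa},\frac\kappa{1+\kappa})$ gives type ${\rm III}_\kappa$, and $\alpha=(\frac12,\frac13,\frac16)$ gives type ${\rm III}_1$. All the factors $M_\theta$ are hyperfinite, because each $R_n$ is finite. By the uniqueness theorems of Connes and Haagerup \cite{C76,H87}, Theorem \ref{th:types} therefore identifies $M_\theta$ up to isomorphism.

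\subsection{The stable factor representations}\label{subsec:Pi}
Take $\theta\in\Theta$, a partition $\lambda$ of $m\geq0$ and an integer $j\geq0$. Call the triple $(\theta,\lambda,j)$ \emph{reduced} if
\begin{itemize}
\item[(R1)] $j=0$ or $\mu=\delta_0$, and
\item[(R2)] $\lambda=\emptyset$ or $\gamma=0$.
\end{itemize}
Put $n=j+m$, and let $(T_\lambda,V_\lambda)$ be the irreducible representation of $\Sy_m$ labeled by $\lambda$. The group $K=\Sy_j\times\Sy_{jn}\times\Sy_{n\infty}$ acts on $\mathcal K=V_\lambda\otimes H_\theta$ by $1\otimes T_\lambda\otimes\pi_\theta$. Let $\Pi=\Pi_{\theta,\lambda,j}$ be the induced representation of $\Sy_\infty$, acting on $\bigoplus_{gK}\Pi(g)\mathcal K$. For $\zeta\in\mathcal K$ set
\begin{equation}\label{eq:Pi}
\Pi(\epsilon_k)\Pi(g)\zeta=\Pi(g)e_{g^{-1}(k)}\zeta,\qquad
e_k=\begin{cases}I,&k\leq j,\\0,&j<k\leq n,\\ I\otimes\pi_\theta(\epsilon_{k-n}),&k>n.\end{cases}
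\end{equation}

\begin{Th}\label{th:stable}
\begin{itemize}
\item[\rm(i)] For a reduced triple, $\Pi_{\theta,\lambda,j}$ is a stable factor representation of $R_\infty$ with asymptotic state $f_\theta$. It equals $\pi_\theta$ if $n=0$, and it generates a factor isomorphic to $B(\ell^2)\otimes M_\theta$ if $n\geq1$.
\item[\rm(ii)] Every stable factor representation of $R_\infty$ is quasi-equivalent to $\Pi_{\theta,\lambda,j}$ for exactly one reduced triple.
\end{itemize}
\end{Th}
By Lemma \ref{lm:stable}, this covers the GNS representation of every indecomposable state that is invariant under some $\Sy_{n\infty}$. In particular, none of these has type ${\rm III}_0$. The triples with $\mu=\delta_0$ and $j=0$ give the stable representations of $\Sy_\infty$ from \cite{VNe}. Those with $\alpha_1=1$ give the representations with tame restriction to $\Sy_\infty$ from \cite[Section 4]{DN25}.

\begin{Rem}
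Suppose that a factor representation carries an $\Sy_\infty$-invariant normal weight $\Phi$ with $0<\Phi(x^\star x)<\infty$ for some $x\in\C[R_n]$. Then $\Phi(x^\star\cdot\,x)$ is a nonzero element of $M_*(n)$. So these representations are on the list as well.
\end{Rem}

\subsection{Limits of states on the finite semigroups}\label{subsec:finite}
The irreducible representations $U_\nu$ of $R_n$ are labeled by the partitions $\nu$ with $|\nu|\leq n$ \cite{Munn,Sol}. On $\Sy_n$, the representation $U_\nu$ is induced from $1\otimes T_\nu$ on $\Sy_j\times\Sy_{jn}$, where $j=n-|\nu|$. Its space is thus a sum of subspaces indexed by the $j$-element sets $Y\subset\{1,\ldots,n\}$, and $U_\nu(\epsilon_k)$ projects onto those with $k\in Y$.

By Pieri's rule, $U_\nu|_{\Sy_n}$ is the multiplicity free sum of the $T_\lambda$ with $|\lambda|=n$ and $\lambda_1\geq\nu_1\geq\lambda_2\geq\nu_2\geq\ldots$. For such a pair let $P_\lambda$ be the projection onto $T_\lambda$, and put
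\[
f_{\lambda\nu}(r)=\Tr\big(P_\lambda U_\nu(r)\big)/\dim V_\lambda .
\]
By Schur's lemma these are exactly the extreme $\Sy_n$-invariant states on $R_n$. We write $\lambda'$ for the transposed partition.

\begin{Th}\label{th:VK}
\begin{itemize}
\item[\rm(i)] Let $(\lambda(n),\nu(n))$ be pairs as above, with $|\lambda(n)|=n$. The states $f_{\lambda(n)\nu(n)}$ converge pointwise if and only if the limits
\[
\alpha_i=\lim\frac{\lambda_i(n)}n,\qquad\beta_i=\lim\frac{\lambda'_i(n)}n,\qquad\rho_i=\lim\frac{\nu_i(n)}n
\]
exist for all $i$. The limit state is $f_{(\alpha,\beta,\mu)}$, where
\begin{equation}\label{eq:MK}
\int\frac{d\mu(x)}{1-zx}=\prod_{i}\frac{1-\rho_iz}{1-\alpha_iz}\qquad(|z|<1).
\end{equation}
\item[\rm(ii)] Every state in $\FS$ is such a limit.
\end{itemize}
\end{Th}
The correspondence \eqref{eq:MK} between measures and interlacing sequences is a form of the Markov--Krein correspondence \cite{Ker}. The analogous limit theorem for the characters of $R_n$ is proved in \cite{VNi}.

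\section{Properties of the indecomposable invariant states}\label{sec:properties}
\subsection{The asymptotic operators}
Let $\pi$ be stable. For $\psi\in M_*(n)$ the number $\psi((k\;N))$ does not depend on $N>\max(k,n)$. Hence the weak limit
\[
\Ok_k=\lim_{N\to\infty}\pi((k\;N))\in M
\]
exists. It is a self-adjoint contraction, and $s\Ok_ks^{-1}=\Ok_{s(k)}$. Denote its spectral projections by $E_k(B)$, and write $E_k(a)$ for $E_k(\{a\})$.

Put $\Al_k=\{\Ok_k,\epsilon_k\}''$. This algebra commutes with every $r$ such that $k\notin\supp r$, and therefore with $\Al_l$ for $l\neq k$. Let $Z_k\in\Al_k$ be the projection onto $\ker\Ok_k\cap\ker\epsilon_k$.

\begin{Lm}
In a stable factor representation,
\begin{equation}\label{eq:compress}
\epsilon_k\Ok_k^d\,\epsilon_k=f_\pi(q_d)\,\epsilon_k\qquad(d\geq1).
\end{equation}
\end{Lm}
\begin{proof}
The operator $\Ok_k^d$ is the iterated weak limit of the $(d+1)$-cycles $c=(k\;N_1)\cdots(k\;N_d)$. We have $\epsilon_kc\,\epsilon_k=\epsilon_kq$, where $q$ is a quasi-cycle with support $\{N_1,\ldots,N_d\}$. Let $\psi\in M_*(n)$ with $n\geq k$. If all $N_i>n$, then $\psi(\epsilon_kq)=\psi(\epsilon_k)f_\pi(q_d)$ by \eqref{eq:factorization}. Such functionals are dense in $M_*$.
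\end{proof}

\subsection{The measure $\mu$}
Now let $f\in\FS$, $\pi=\pi_f$, $\xi=\xi_f$ and $\varphi=\omega_\xi$. Invariance of $f$ gives $\varphi(xy)=\varphi(yx)$ for $x\in M$ and $y\in\pi(\Sy_\infty)''$. This applies in particular to $y=E_k(B)$.

\begin{Prop}\label{prop:measure}
There is $\theta=(\alpha,\beta,\mu)\in\Theta$ with $f=f_\theta$, and the following hold.
\begin{itemize}
\item[\rm(a)] For Borel sets $B$ we have $\epsilon_kE_k(B)\epsilon_k=\mu(B)\epsilon_k$ and $\|\epsilon_kE_k(B)\xi\|^2=\int_Bx\,d\mu$. In particular $\epsilon_kE_k(0)\xi=0$.
\item[\rm(b)] Let $G_m=E_1(0)\cdots E_m(0)$. Then $\varphi(G_m)=\gamma^m$, and $\varphi(sG_m)=0$ for $s\in\Sy_m\setminus\{e\}$.
\item[\rm(c)] If $\mu=\delta_0$, then $\pi(\epsilon_k)=0$. If $\gamma=0$, then $Z_k=0$.
\end{itemize}
\end{Prop}
\begin{proof}
By Proposition \ref{prop:mult} and Thoma's theorem, $f$ restricts to some $\chi_{\alpha\beta}$ on $\Sy_\infty$. Put $\tau=\sum\alpha_i\delta_{\alpha_i}+\sum\beta_i\delta_{-\beta_i}+\gamma\delta_0$. Then $f(c_k)=\int x^{k-1}d\tau$ for all $k\geq1$. Multiplying a permutation that fixes $N$ by $(k\;N)$ inserts $N$ into the cycle through $k$. Taking iterated limits we obtain Okounkov's formula \cite{Ok}
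\begin{equation}\label{eq:moments}
\varphi\big(s\,g_1(\Ok_1)\cdots g_m(\Ok_m)\big)=\prod_{D}\int x^{\#D-1}\prod_{k\in D}g_k(x)\,d\tau(x).
\end{equation}
Here $s\in\Sy_m$, the $g_k$ are polynomials, and $D$ runs over the orbits of $s$ in $\{1,\ldots,m\}$. Choosing $g_k=(1-x^2)^d$ and letting $d\to\infty$ gives (b). The case $m=1$ gives $\varphi(E_k(B))=\tau(B)$.

If $\pi(\epsilon_1)=0$, put $\mu=\delta_0$. Otherwise let $\mu$ be the spectral measure of $\Ok_1$ at a unit vector in the range of $\epsilon_1$. In both cases \eqref{eq:compress} gives $f(q_d)=\int x^d\,d\mu$ and the first formula in (a).

Consider the measure
\[
\sigma(B)=\varphi(E_k(B)\epsilon_k)=\varphi\big(E_k(B)\epsilon_kE_k(B)\big)=\|\epsilon_kE_k(B)\xi\|^2 .
\]
Clearly $0\leq\sigma\leq\tau$. For $d\geq0$ the operator $\Ok_k^d\epsilon_k$ is an iterated limit of quasi-cycles of length $d+1$. So $\int x^d\,d\sigma=f(q_{d+1})=\int x^{d+1}d\mu$, that is, $d\sigma=x\,d\mu$. This completes (a). Since $\sigma\geq0$, the measure $\mu$ vanishes on $[-1,0)$. Since $\sigma\leq\tau$, its restriction to $(0,1]$ is carried by the points $\alpha_i$. Thus $\theta\in\Theta$ and $f=f_\theta$.

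To prove (c), put $W_k=\pi(\epsilon_k)$ in the first case and $W_k=Z_k$ in the second. Then $W_k\xi=0$, because $\varphi(\epsilon_k)=\int x\,d\mu$ and $\varphi(Z_k)\leq\varphi(E_k(0))=\gamma$. Also $W_k$ commutes with all $\epsilon_l$. Hence $W_ks\epsilon_\A\xi=s\epsilon_\A W_{s^{-1}(k)}\xi=0$, and so $W_k=0$.
\end{proof}

The following identity replaces the trace property.
\begin{Lm}\label{lm:KMS}
For $x\in M$ and $y\in\Al_k$ we have $\varphi(x\,\Ok_ky)=\varphi(y\,\Ok_kx)$.
\end{Lm}
\begin{proof}
By normality we may take $x=\pi(r)$. Let $u=(k\;N)$, where $N\neq k$ and $N\notin\supp r$. Then $uyu\in\Al_N$ commutes with $x$. Therefore
\[
\varphi(xuy)=\varphi\big(x(uyu)u\big)=\varphi\big((uyu)xu\big)=\varphi(yux),
\]
where the last step uses invariance. Now let $N\to\infty$.
\end{proof}

\section{Realizations and types of the factor representations}\label{sec:realizations}
\subsection{The proof of Theorem \ref{th:states}}
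We first show that $f_\theta$ is a state for every $\theta\in\Theta$. Assume to begin with that $\gamma=0$ and that only finitely many $\alpha_i,\beta_i$ are nonzero. Take a finite-dimensional space $\mathbf H=\mathbf H_0\oplus\mathbf H_1$ and a positive operator $A=A_0\oplus A_1$ on it. The eigenvalues of $A_0$ are $0$ and the nonzero $\alpha_i$, and those of $A_1$ are the nonzero $\beta_i$. Choose a unit vector $w\in\mathbf H_0$ at which $A$ has spectral measure $\mu$.

Define a representation $T$ of $R_n$ on $\mathbf H^{\otimes n}$ as follows. The transposition $(k\;\,k{+}1)$ exchanges the two factors, with the sign $-1$ when both lie in $\mathbf H_1$. The idempotent $\epsilon_k$ projects the $k$-th factor onto $\C w$. The relations \eqref{eq:relations} hold because $w\in\mathbf H_0$. Put $f(r)=\Tr(A^{\otimes n}T(r))$ for $r\in R_n$.

Since $\Tr A=1$, this does not depend on $n$ and defines a state on $R_\infty$. It is invariant, because $A^{\otimes n}$ commutes with $T(\Sy_n)$. It is multiplicative, because elements supported in consecutive intervals act on different groups of tensor factors.

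Compute the traces in $\mathbf H^{\otimes k}$, using an eigenbasis of $A$ adapted to $\mathbf H_0\oplus\mathbf H_1$. For $c_k$ and $q_k$ only the basis tensors $u^{\otimes k}$ contribute. They carry the sign $1$ for $u\in\mathbf H_0$ and $(-1)^{k-1}$ for $u\in\mathbf H_1$. This gives $f(c_k)=\chi_{\alpha\beta}(c_k)$ and $f(q_k)=(A^kw,w)$. So $f=f_\theta$.

For a general $\theta$, keep $\alpha_1,\ldots,\alpha_N$ and $\beta_1,\ldots,\beta_N$, and add $N$ equal $\beta$-parameters to make the total sum one. Move the $\mu$-mass of $(0,\alpha_N)$ to $0$. The resulting states converge pointwise to $f_\theta$ as $N\to\infty$, so $f_\theta$ is a state.

By Proposition \ref{prop:mult}, $f_\theta\in\FS$. The map $\theta\mapsto f_\theta$ is onto $\FS$ by Proposition \ref{prop:measure}. It is injective by Thoma's theorem and because $\mu$ is determined by its moments.

The invariant states form a compact convex set, in which $\FS$ is closed by Proposition \ref{prop:mult}. Every extreme point lies in $\FS$, since a nontrivial central projection splits an invariant state into two different ones. By the Krein--Milman theorem, each invariant state is the barycenter of a probability measure on $\FS$. The real functions $f\mapsto f(r)$ span a unital algebra on $\FS$, by multiplicativity, and they separate points. So the measure is unique by the Stone--Weierstrass theorem.\qed

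\subsection{The modular operator}
Fix $\theta\in\Theta$, and write $M=M_\theta$, $\xi=\xi_\theta$, $\varphi=\omega_\xi$. Let $Q$ be the support projection of $\varphi$. For $y\in M$ we have $y\xi=0$ if and only if $yQ=0$. By invariance, $Q$ commutes with $\pi_\theta(\Sy_\infty)$.

The factor $\mathcal N=QMQ$ acts on $QH_\theta$ with the cyclic and separating vector $\xi$. Let $S$ be the closure of the map $x\xi\mapsto x^*\xi$ $(x\in\mathcal N)$, and let $\Delta=S^*S$ be the modular operator.

\begin{Lm}\label{lm:centralizer}
An element of $\mathcal N$ that commutes with $\pi_\theta(\Sy_\infty)$ is a multiple of $Q$. Consequently the centralizer of $\varphi$ in $\mathcal N$ is a factor.
\end{Lm}
\begin{proof}
For such an element $y$ we have $\varphi(y\,\cdot\,)\in M_*(0)=\C\varphi$. Thus $\varphi\big((y-\varphi(y)Q)x\big)=0$ for all $x$. Since $\varphi$ is faithful on $\mathcal N$, we get $y=\varphi(y)Q$. The centralizer contains $Q\pi_\theta(\Sy_\infty)$, so its center is trivial.
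\end{proof}

\begin{Prop}\label{prop:Delta}
The eigenvectors of $\Delta$ span a dense subspace, and the set of its eigenvalues is $\Gamma$.
\end{Prop}
\begin{proof}
For $t>0$ put
\[
M(t)=\{w\in M:\ \varphi(wx)=t\varphi(xw)\text{ for all }x\in M\}.
\]
Then $M(t)M(t')\subset M(tt')$, $M(t)^*=M(t^{-1})$ and $\pi_\theta(\Sy_\infty)\subset M(1)$.

Let $w\in M(t)$. We have $t\varphi(w^*(I-Q)w)=\varphi(ww^*(I-Q))=0$, so $(I-Q)wQ=0$. The same holds for $w^*$, so $w$ commutes with $Q$. For $x\in\mathcal N$,
\[
(Sx\xi,Sw\xi)=\varphi(wx^*)=t\varphi(x^*w)=t\,(w\xi,x\xi).
\]
Since $\mathcal N\xi$ is a core for $S$, it follows that $\Delta w\xi=t\,w\xi$.

For $a,b\in\Lambda$ put $v_k(a,b)=E_k(a)\epsilon_kE_k(b)$. Lemma \ref{lm:KMS} with $y=v_k(a,b)$ reads $a\varphi(xy)=b\varphi(yx)$. Hence
\begin{equation}\label{eq:eigen}
v_k(a,b)\in M(a/b).
\end{equation}
By Proposition \ref{prop:measure}(a), $\epsilon_kE_k(0)Q=0$, and $\epsilon_kE_k(B)=0$ whenever $\mu(B)=0$. So $\epsilon_kQ=\epsilon_kE_k(\Lambda)Q$. The algebras $\Al_k$ commute, and therefore $\epsilon_\A Q=\prod_{k\in\A}\big(\epsilon_kE_k(\Lambda)\big)Q$. Multiplying this by its adjoint on the left gives
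\[
Q\epsilon_\A Q=Q\prod_{k\in\A}\Big(\sum_{a,b\in\Lambda}v_k(a,b)\Big)Q .
\]
The vectors $Qs\epsilon_\A\xi=sQ\epsilon_\A Q\xi$ are total in $QH_\theta$. Hence so are the vectors $s\prod_{k\in\A}v_k(a_k,b_k)\,\xi$. By \eqref{eq:eigen}, each nonzero one is an eigenvector of $\Delta$, with eigenvalue $\prod a_k/b_k\in\Gamma$.

It remains to see that these vectors are nonzero. By \eqref{eq:factorization} and normality, $\varphi(y_1\cdots y_m)=\prod\varphi(y_k)$ for $y_k\in\Al_k$. Proposition \ref{prop:measure}(a) now gives
\[
\Big\|\prod_{k=1}^mv_k(a_k,b_k)\,\xi\Big\|^2=\prod_{k=1}^m\mu(\{a_k\})\,b_k\,\mu(\{b_k\})>0 .
\]
So every element of $\Gamma$ is an eigenvalue.
\end{proof}

\subsection{The proof of Theorem \ref{th:types}}
We use the following result of Connes \cite[Section 3.2]{C73}. Suppose that a faithful normal state on a factor $\mathcal N$ has modular operator $\Delta$, and that its centralizer is a factor. Then the invariant $S(\mathcal N)$ and the spectrum of $\Delta$ have the same intersection with $(0,\infty)$. This intersection is $\{1\}$ for a semifinite factor. It is $\kappa^{\mathbb Z}$ exactly for type ${\rm III}_\kappa$ $(0<\kappa<1)$, and $(0,\infty)$ exactly for type ${\rm III}_1$.

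By Lemma \ref{lm:centralizer} and Proposition \ref{prop:Delta}, in our case the intersection is the closure of $\Gamma$ in $(0,\infty)$. If $\#\Lambda\geq2$, then $\Gamma$ is nontrivial, so it is either $\kappa^{\mathbb Z}$ or dense. A factor on a separable space with a type ${\rm III}$ corner is isomorphic to that corner. This proves (iii).

Let $\#\Lambda\leq1$. Then $\Delta=I$, so $\varphi$ is a trace on $\mathcal N$ and $M$ is semifinite. If $\alpha_1=1$ or $\beta_1=1$, then $s\xi=\pm\xi$ and hence $sQ=\pm Q$ for all $s\in\Sy_\infty$. Lemma \ref{lm:centralizer} gives $\mathcal N=\C Q$, so $M$ has type ${\rm I}$. Conversely, let $\mathcal N$ be finite-dimensional. A finite-dimensional representation of $\Sy_\infty$ is trivial on even permutations, so $\chi_{\alpha\beta}(c_3)=1$. This forces $\alpha_1=1$ or $\beta_1=1$. In all other cases, then, $M$ has type ${\rm II}$.

Finally we show that $M$ is finite exactly when $\mu$ is a point mass. If $M$ is finite, its normalized trace lies in $M_*(0)$, so it equals $\varphi$. Then
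\[
f_\theta(q_1)^2=f_\theta(\epsilon_1\epsilon_2)=f_\theta\big(\epsilon_1(1\;2)\epsilon_1\big)=f_\theta(q_2),
\]
and $\mu$ has zero variance. Conversely, $\epsilon_k=0$ if $\mu=\delta_0$, and $\epsilon_k=v_k(a,a)$ if $\mu=\delta_a$ with $a>0$. In both cases $\pi_\theta(R_\infty)\subset M(1)$, so $\varphi$ is a trace on $M$. This proves (i) and (ii).\qed

\section{$\Sy_\infty$-stable representations of $R_\infty$}\label{sec:stable}
\subsection{Vectors of minimal depth}
Following \cite{VNe}, the \emph{depth} of a stable factor representation is the least $n$ with $M_*(n)\neq0$.

\begin{Lm}\label{lm:depth}
Let $\pi$ have depth $n$, and let $\omega_\eta\in M_*(n)$. Then $\Ok_k\eta=0$ for all $k\leq n$.
\end{Lm}
\begin{proof}
Replacing $\eta$ by $(k\;n)\eta$ if $k<n$, we may assume that $k=n\geq1$. Let $\mathcal C$ be the $C^*$-algebra generated by $\pi(R_\infty)$, and put $u_N=(n\;N)$.

For $r\in R_m$ and $N,N'>m\geq n$, the elements $u_Nru_N$ and $u_{N'}ru_{N'}$ are conjugate by $(N\;N')\in\Sy_{n\infty}$. Hence the limit
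\[
\psi(x)=\lim_{N\to\infty}\omega_\eta(u_Nxu_N)
\]
exists for all $x\in\mathcal C$ and defines a positive functional. If $s\in\Sy_{n-1,\infty}$, then $u_Nsu_N\in\Sy_{n\infty}$ for large $N$. So $\psi$ is invariant under conjugation by $\Sy_{n-1,\infty}$.

The vectors $xu_N\eta$ converge weakly to $x\Ok_n\eta$, so $\|x\Ok_n\eta\|^2\leq\psi(x^*x)$. In other words, $\omega_{\Ok_n\eta}\leq\psi$ on $\mathcal C$. Let $z$ be the central projection of $\mathcal C^{**}$ for which $z\mathcal C^{**}$ is canonically isomorphic to $M$. Then $\psi(z\,\cdot\,)$ is a normal functional on $M$ that dominates $\omega_{\Ok_n\eta}$. Since $z$ is central, this functional lies in $M_*(n-1)=0$. Thus $\Ok_n\eta=0$.
\end{proof}

For each partition $\lambda$ of $m$ fix a minimal projection $p_\lambda\in\C[\Sy_m]$ with $T_\lambda(p_\lambda)\neq0$. Given $j\geq0$, put $n=j+m$, and let $p_\lambda^{(j)}$ be the copy of $p_\lambda$ in $\C[\Sy_{jn}]$. Define
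\[
d_j=\prod_{k\leq j}\epsilon_k\prod_{j<k\leq n}(e-\epsilon_k),\qquad p_{\lambda,j}=d_j\,p_\lambda^{(j)}\in\C[R_n].
\]
For $s\in\Sy_n$ we have $d_jsd_j=0$ unless $s\in\Sy_j\times\Sy_{jn}$, and $sd_j=d_j$ for $s\in\Sy_j$. It follows that
\begin{equation}\label{eq:minimal}
p_{\lambda,j}\,\C[R_n]\,p_{\lambda,j}=\C\,p_{\lambda,j}.
\end{equation}
The distinct $\Sy_n$-conjugates of $d_0,\ldots,d_n$ add up to $e$. Hence the projections $p_{\lambda,j}$ with $j+|\lambda|=n$ generate $\C[R_n]$ as a two-sided ideal.

\begin{Def}
Let $n=j+|\lambda|$. A unit vector $\eta$ in a stable factor representation has \emph{kind} $(\lambda,j)$ if $\omega_\eta\in M_*(n)$, $p_{\lambda,j}\eta=\eta$, and $\Ok_k\eta=0$ for all $k\leq n$.
\end{Def}

\begin{Lm}\label{lm:kind}
Suppose that two stable factor representations have the same asymptotic state, and that both contain a vector of kind $(\lambda,j)$. Then they are quasi-equivalent.
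\end{Lm}
\begin{proof}
Let $\eta$ be such a vector for $\pi$. It suffices to show that $\omega_\eta(r)$ depends only on $r$, $f_\pi$, $\lambda$ and $j$. Write $r=s\epsilon_\A$.

If $s$ preserves $\{1,\ldots,n\}$, then $r=r_1r_2$ with $r_1\in R_n$ and $r_2\in R_{n\infty}$. By \eqref{eq:factorization}, $\omega_\eta(r)=\omega_\eta(r_1)f_\pi(r_2)$. By \eqref{eq:minimal}, $\omega_\eta(r_1)$ is the scalar $a$ for which $p_{\lambda,j}r_1p_{\lambda,j}=a\,p_{\lambda,j}$.

Otherwise there is $k\leq n$ with $l=s(k)>n$. The permutation $s'=s\,(k\;l)$ fixes $l$. Let $\mathbb B$ be the image of $\A\setminus\{k\}$ under $(k\;l)$, so that $l\notin\mathbb B$. Then
\[
r=r'\,(k\;l)\,\epsilon_{\A\cap\{k\}},\qquad\text{where } r'=s'\epsilon_{\mathbb B}\text{ fixes }l .
\]
For large $N$, conjugation by $(l\;N)\in\Sy_{n\infty}$ turns $r$ into $r'(k\;N)\epsilon_{\A\cap\{k\}}$. Letting $N\to\infty$, we get
\[
\omega_\eta(r)=\big(r'\,\Ok_k\,\epsilon_{\A\cap\{k\}}\eta,\ \eta\big).
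\]
Since $d_j\eta=\eta$, the vector $\epsilon_{\A\cap\{k\}}\eta$ is $\eta$ or $0$. Hence $\omega_\eta(r)=0$.
\end{proof}

\subsection{The representations $\Pi_{\theta,\lambda,j}$}
\begin{proof}[Proof of Theorem \ref{th:stable}{\rm(i)}]
The action of $K$ on $\mathcal K$ permutes the commuting projections $e_k$ according to their indices. So \eqref{eq:Pi} defines commuting projections that satisfy the first relation in \eqref{eq:relations}. It is enough to check the second relation on $\mathcal K$. It is clear when $k$ and $l$ lie in the same orbit of $K$. When they lie in different orbits, $e_ke_l=0$ by (R1) and Proposition \ref{prop:measure}(c). Thus $\Pi$ is a representation of $R_\infty$.

Let $\eta=v\otimes\xi_\theta$, where $v$ is a unit vector in the range of $T_\lambda(p_\lambda)$. This vector is cyclic. We have $\omega_\eta(s\epsilon_\A)=0$ for $s\notin K$, and $\omega_\eta(r_1r_2)=\omega_\eta(r_1)f_\theta(r_2)$ for $r_1\in R_n$, $r_2\in R_{n\infty}$. Hence $\omega_\eta\in M_*(n)$, and $\Pi$ is stable by Lemma \ref{lm:stable}.

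For $k\leq n$ the subspaces $\Pi((k\;N))\mathcal K$, $N>n$, are pairwise orthogonal, so $\Ok_k$ vanishes on $\mathcal K$. For $k>n$ it acts on $\mathcal K$ as $I\otimes\Ok_{k-n}$, where $\Ok_{k-n}$ is formed in $\pi_\theta$.

Label the summand $\Pi(g)\mathcal K$ by the pair of sets $Y=g\{1,\ldots,j\}$ and $X=g\{j+1,\ldots,n\}$. The description of $\Ok_k$ and Proposition \ref{prop:measure}(c) give two facts.
\begin{itemize}
\item[(A)] If $\mu=\delta_0$, then $\Pi(\epsilon_k)$ projects onto the summands with $k\in Y$.
\item[(B)] If $\gamma=0$, then $Z_k$ projects onto the summands with $k\in X$.
\end{itemize}
Since the triple is reduced, $F=\prod_{k\leq j}\Pi(\epsilon_k)\prod_{j<k\leq n}Z_k$ is the projection onto $\mathcal K$. In particular this projection belongs to $M$.

We have $Fs\epsilon_\A F=0$ for $s\notin K$, so $FMF=B(V_\lambda)\otimes M_\theta$. The projections $gFg^{-1}$, $gK\in\Sy_\infty/K$, are orthogonal, equivalent in $M$, and add up to $I$. Therefore
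\[
M\cong B\big(\ell^2(\Sy_\infty/K)\big)\otimes B(V_\lambda)\otimes M_\theta .
\]
This is a factor, and $\Sy_\infty/K$ is infinite for $n\geq1$. By \eqref{eq:factorization} with $\psi=\omega_\eta$, the asymptotic state is $f_\theta$.
\end{proof}
Note that the vector $\eta$ in this proof has kind $(\lambda,j)$. The next lemma explains condition (R2).

\begin{Lm}\label{lm:absorb}
Suppose that $\gamma>0$ and that {\rm(R1)} holds. Then $\Pi_{\theta,\emptyset,j}$ contains a vector of kind $(\lambda,j)$ for every partition $\lambda$.
\end{Lm}
\begin{proof}
Here $\mathcal K=H_\theta$. Let $m=|\lambda|$, $n=j+m$, and $\zeta=\pi_\theta(p_\lambda)G_m\xi_\theta\in\mathcal K$. The projection $G_m$ commutes with $\pi_\theta(\Sy_m)$, and the coefficient of $e$ in $p_\lambda$ is $\dim V_\lambda/m!$. So Proposition \ref{prop:measure}(b) gives
\[
\|\zeta\|^2=\varphi(p_\lambda G_m)=\gamma^m\dim V_\lambda/m!>0 .
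\]
In $\pi_\theta$ the operators $\Ok_k$ and $\epsilon_k$ with $k\leq m$ annihilate $G_m\xi_\theta$, by Proposition \ref{prop:measure}(a). Hence they annihilate $\zeta$. In $\Pi=\Pi_{\theta,\emptyset,j}$ these operators carry the indices $j+1,\ldots,n$, while for $k\leq j$ we have $\Ok_k=0$ and $\epsilon_k=I$ on $\mathcal K$. Thus $p_{\lambda,j}\zeta=\zeta$, and $\Ok_k\zeta=0$ for all $k\leq n$.

Finally, in terms of $\Pi$ we have $\zeta=y\xi_\theta$ with $y=p_\lambda^{(j)}\prod_{j<k\leq n}E_k(0)$. This element of $M$ commutes with $\Pi(\Sy_{n\infty})$, and $\omega_{\xi_\theta}\in M_*(j)$. So $\omega_\zeta\in M_*(n)$, and $\zeta/\|\zeta\|$ has kind $(\lambda,j)$.
\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{th:stable}{\rm(ii)}]
Let $\pi$ be a stable factor representation of depth $n$. By Theorem \ref{th:states}, $f_\pi=f_\theta$ for some $\theta\in\Theta$. Passing to a quasi-equivalent representation, we may assume that there is a vector $\eta_0\neq0$ with $\omega_{\eta_0}\in M_*(n)$.

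The projections $p_{\lambda,j}$ generate $\C[R_n]$ as an ideal. So there are $x\in\C[R_n]$ and a pair $(\lambda,j)$ with $j+|\lambda|=n$ such that $\eta=p_{\lambda,j}x\eta_0$ is a unit vector. Since $R_n$ commutes with $\Sy_{n\infty}$, we have $\omega_\eta\in M_*(n)$. By Lemma \ref{lm:depth}, $\eta$ has kind $(\lambda,j)$.

If $j>0$, then $\epsilon_1\eta=\eta$, and \eqref{eq:compress} gives
\[
f_\theta(q_1)\,\eta=\epsilon_1\Ok_1\epsilon_1\eta=0 .
\]
Hence $\mu=\delta_0$. So (R1) holds in all cases. If $\gamma=0$, Lemma \ref{lm:kind} shows that $\pi$ is quasi-equivalent to $\Pi_{\theta,\lambda,j}$. If $\gamma>0$, Lemmas \ref{lm:kind} and \ref{lm:absorb} show that $\pi$ is quasi-equivalent to $\Pi_{\theta,\emptyset,j}$.

It remains to recover a reduced triple from the quasi-equivalence class. The asymptotic state gives $\theta$. If $\mu\neq\delta_0$, then $j=0$. If $\mu=\delta_0$, then $\sum_k\Pi(\epsilon_k)=jI$ by (A). If $\gamma>0$, then $\lambda=\emptyset$. If $\gamma=0$, then by (B) we have $\sum_kZ_k=mI$ with $m=|\lambda|$, and $\Sy_m$ acts on the range of $Z_1\cdots Z_m$ by a multiple of $T_\lambda$. A quasi-equivalence is a normal isomorphism. It therefore preserves the operators $\Ok_k$, $Z_k$ and all these relations.
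\end{proof}

\section{Approximation by states on the finite semigroups}\label{sec:approx}
We use the Vershik--Kerov theorem \cite{VK} in the following form. Suppose that $|\nu|\to\infty$, with $\nu_i/|\nu|\to a_i$ and $\nu'_i/|\nu|\to b_i$ for all $i$. Then the normalized characters $\widehat\chi^\nu$ of $T_\nu$ converge pointwise to $\chi_{ab}$.

For $x\in\C[R_n]$ put $\overline x=\frac1{n!}\sum_{s\in\Sy_n}sxs^{-1}$. By Schur's lemma, $U_\nu(\overline x)$ acts on the range of $P_\lambda$ as the scalar $f_{\lambda\nu}(x)$. Hence
\begin{equation}\label{eq:functional}
f_{\lambda\nu}(r_1\overline{r_2})=f_{\lambda\nu}(r_1)f_{\lambda\nu}(r_2).
\end{equation}
For fixed $r_1,r_2$, the proportion of $s\in\Sy_n$ for which $\supp(sr_2s^{-1})$ meets $\supp r_1$ is $O(1/n)$. States are bounded by one. So \eqref{eq:functional} shows that every pointwise limit point of $f_n=f_{\lambda(n)\nu(n)}$ is multiplicative, and thus belongs to $\FS$.

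\begin{proof}[Proof of Theorem \ref{th:VK}]
(i) Every subsequence has a further subsequence along which $f_n$ converges to some $f\in\FS$, the limits $\alpha_i,\beta_i,\rho_i$ exist, and $|\nu(n)|/n$ converges. We show that $f=f_{(\alpha,\beta,\mu)}$ with $\mu$ given by \eqref{eq:MK}. This suffices, because $f$ and $(\alpha,\beta,\rho)$ then determine each other. Indeed, the nonzero $\rho_i$ are recovered from the zeros of the entire function $\prod(1-\rho_iz)$.

On $\Sy_n$ we have $f_n=\widehat\chi^{\lambda(n)}$, so $f$ restricts to $\chi_{\alpha\beta}$. Put $h_k=c_k(e-\epsilon_1)\cdots(e-\epsilon_k)$. The element $\overline{h_k}$ is the average of $(i_1\,\ldots\,i_k)\prod_l(e-\epsilon_{i_l})$ over all $k$-tuples of distinct indices. On the subspace of $U_\nu$ indexed by $Y$, only the tuples that avoid $Y$ contribute. Hence
\[
f_{\lambda\nu}(h_k)=\frac{|\nu|(|\nu|-1)\cdots(|\nu|-k+1)}{n(n-1)\cdots(n-k+1)}\,\widehat\chi^\nu(c_k),
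\]
where the right side is zero if $|\nu|<k$. Interlacing gives $0\leq\lambda'_i-\nu'_i\leq1$, so $\nu'_i(n)/n\to\beta_i$. It follows that
\[
f(h_k)=\sum_i\rho_i^k+(-1)^{k-1}\sum_i\beta_i^k\qquad(k\geq2).
\]
If $|\nu(n)|/n$ has a positive limit, this is the Vershik--Kerov theorem. Otherwise both sides vanish. Consequently
\begin{equation}\label{eq:difference}
f(c_k)-f(h_k)=\sum_i(\alpha_i^k-\rho_i^k).
\end{equation}
This also holds for $k=1$. Indeed, $f_n(c_1)-f_n(h_1)=\sum_i(\lambda_i-\nu_i)/n$, and by interlacing the terms with $i>L$ add up to at most $\lambda_{L+1}/n\leq1/L$.

On the other hand, let $\A\subset\{1,\ldots,k\}$ have $p\geq1$ elements. Then $c_k\epsilon_\A$ is a product of $p$ disjoint quasi-cycles, whose lengths are the cyclic gaps of $\A$. A set $\A$ with a marked element is the same thing as a point of $\{1,\ldots,k\}$ together with a composition of $k$ into $p$ parts. Put $g(z)=\sum_{k\geq1}f(q_k)z^k$, and let $[z^k]$ denote the coefficient of $z^k$. By multiplicativity,
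\[
\sum_{\#\A=p}f(c_k\epsilon_\A)=\frac kp\,[z^k]\,g(z)^p .
\]
Expanding $h_k$ and summing over $p$, we obtain
\[
f(c_k)-f(h_k)=k\,[z^k]\log(1+g(z)).
\]
Together with \eqref{eq:difference} this gives $1+g(z)=\prod_i(1-\rho_iz)/(1-\alpha_iz)$. By \eqref{eq:ftheta}, this is \eqref{eq:MK}.

(ii) Let $f\in\FS$. Its restriction to $R_n$ is a convex combination of the states $f_{\lambda\nu}$. Regard the coefficients as a probability distribution on the pairs $(\lambda,\nu)$. For fixed $r$ the random variable $f_{\lambda\nu}(r)$ is real, because $r^\star$ is conjugate to $r$. Its mean is $f(r)$. By \eqref{eq:functional} its second moment is $f(r\overline r)$, which tends to $f(r)^2$ by multiplicativity. So $f_{\lambda\nu}(r)\to f(r)$ in probability. Since $R_\infty$ is countable, we can choose pairs $(\lambda(n),\nu(n))$ for which $f_n\to f$ pointwise.
\end{proof}

\section{Notations}\label{sec:notations}
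\noindent $R_n$, $\Sy_n$: the elements supported in $\{1,\ldots,n\}$.

\noindent $R_{n\infty}$, $\Sy_{n\infty}$: the elements that fix $1,\ldots,n$; $\Sy_{jn}=\Sy_n\cap\Sy_{j\infty}$.

\noindent $c_k$, $q_k$: the standard cycle and quasi-cycle of length $k$.

\noindent $\FS$: the indecomposable $\Sy_\infty$-invariant states.

\noindent $M_*(n)$: the normal functionals invariant under $\Sy_{n\infty}$.

\noindent $f_\pi$: the asymptotic state of a stable factor representation $\pi$.

\noindent $\theta=(\alpha,\beta,\mu)$: the parameters of $f_\theta$, $\pi_\theta$, $M_\theta$; $\gamma=1-\sum\alpha_i-\sum\beta_i$.

\noindent $\Lambda$, $\Gamma$: the positive atoms of $\mu$ and the group generated by their ratios.

\noindent $\Ok_k$, $E_k(B)$: the weak limit of $(k\;N)$ and its spectral projections.

\noindent $\Al_k$, $Z_k$: the algebra $\{\Ok_k,\epsilon_k\}''$ and the projection onto $\ker\Ok_k\cap\ker\epsilon_k$.

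\noindent $\Pi_{\theta,\lambda,j}$: the induced representations of Section \ref{subsec:Pi}.

\noindent $f_{\lambda\nu}$: the extreme invariant states on $R_n$ of Section \ref{subsec:finite}.

\end{document}
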